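\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Embedding of Fast-Slow Maps near Non-Hyperbolic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jelbart and Kuehn showed that a fast-slow map has, at a unipotent singularity, the same Taylor expansion as the time-1 map of a fast-slow vector field. We study how far the error can be reduced for smooth maps. First, in any dimension, the vector field can be chosen with exactly the critical set of the map, and with an error which vanishes along this whole set. The order of vanishing is optimal, and it is infinite if the multipliers are positive. Second, for one fast variable and an arbitrary singularity, the error can be made $O(\eps^\infty)$ on a fixed neighbourhood, outside an explicit exceptional set. Third, at a regular contact point with any number of slow variables, the error can be made \textit{zero} outside this set, which is then a thin wedge between the two branches of the critical manifold. Orbits passing a regular fold are therefore sampled solutions of a differential equation, and obey the classical $\eps^{2/3}$ law. Examples show that the wedge cannot be removed, even if the layer map embeds in a flow, and that exactness can fail at canard points.
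\end{abstract}

\section{Introduction}

\textit{Discrete geometric singular perturbation theory}, introduced by Jelbart and Kuehn in \cite{JK1}, concerns maps of the form
\begin{equation}\label{eq:map}
z\mapsto H(z,\eps)=z+N(z)f(z)+\eps G(z,\eps),\qquad z\in\R^n,\quad 0\le\eps\ll1,
\end{equation}
which fix the \textit{critical set} $S=\{f=0\}$ when $\eps=0$. Near normally hyperbolic points of $S$, it runs parallel to the theory for ordinary differential equations (ODEs). At the remaining points the ODE theory relies on blow-up \cite{KS}. There are corresponding results for discretised ODEs, in which the step size is available as a further parameter \cite{AEK,EK,Lu,NS}. For a general map, a natural strategy is to write $H$ as the time-1 map $\Phi^1_V$ of a fast-slow vector field $V$, and then to quote the ODE results.

The main theorem of \cite{JK2}, Theorem 3.5 there, achieves this for Taylor series. If $H$ is $C^r$ and its linearisation at $0\in S$ is unipotent, then there is a fast-slow vector field $V$, with a critical set close to $S$, such that
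\begin{equation}\label{eq:JK}
H-\Phi^1_V=o(|(z,\eps)|^r).
\end{equation}
On a fixed neighbourhood this bound does not tend to zero with $\eps$, whereas the slow drift does. The question of how much it can be improved is raised in \cite[Sec.~6]{JK2}, and is the subject of this article.

\

More is known in special situations. Dumortier \cite{Dum} obtained an exact embedding for planar maps near normally hyperbolic points with non-zero drift. For families of one-dimensional maps, where there is no drift, Ilyashenko and Yakovenko \cite{IY93} constructed embeddings on sectors around a saddle-node, and showed that these need not match. In the holomorphic version of that setting, Rib\'on \cite{Ribon} showed that the formal generator is defined modulo every power of the ideal of fixed points. For analytic maps close to the identity the error can be made exponentially small \cite{GV,Nei}. That bound depends on the distance to the identity over the whole domain, so it too does not tend to zero with $\eps$ in \eqref{eq:map}.

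We prove the following for $C^\infty$ maps.
\begin{enumerate}
\item[(I)] In any dimension, $V$ can be chosen with critical set $S$, and with error $O((|f|+\eps)^m)$ near the points of $S$ at which the arguments of the multipliers are less than $2\pi/m$ in modulus (Theorem \ref{thm:formal} gives the precise statement). Neither unipotency nor regularity of $S$ is needed.
\item[(II)] If there is one fast variable, then for \textit{any} singularity with multiplier $1$ the error can be made $O(\eps^\infty)$ on a fixed neighbourhood, outside an explicit set (Theorem \ref{thm:exact}(a)).
\item[(III)] If in addition the singularity is a regular contact point, which is the generic case, then $H=\Phi_V^1$ \textit{exactly} outside this set (Theorem \ref{thm:exact}(b)).
\end{enumerate}
Our main result is (III). For a planar fold with critical curve $y=x^2$, the exceptional set lies in a wedge $\{|x|\le Cy,\ y\ge\eps^{2/3}\}$. Orbits which follow the attracting branch through the fold never enter it, so the ODE theory applies to them without any loss (Corollary \ref{cor:fold}).

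The best conceivable statement, $H=\Phi^1_V$ on a full neighbourhood, is false by \cite{IY93}. We show that it can fail even when $H$ is $O(\eps^\infty)$-close to a time-1 map on a full neighbourhood. We also show that the order in (I) is optimal, and that (III) can fail at canard points.

The proofs of (II) and (III) use the homotopy method, see e.g.~\cite{IY91}. Away from $S$, we solve the resulting linear equation by integrating in the direction in which $|f|$ decreases. This idea comes from the work of Szekeres and Sergeraert on diffeomorphisms of an interval \cite{Ser,Sze}; see also \cite{Yoc}. Close to $S$, trajectories contract by factors $\me^{-c/\eps}$, which no algebraic error bound can offset. We first remove the error on a slow manifold, and then show that the distance to this manifold offsets the contraction up to a power of $\eps$, all the way to the fold.

\

Section \ref{sec:setup} contains the definitions. We prove (I) in Section \ref{sec:formal}, and (II) and (III) in Section \ref{sec:exact}, where we also treat the passage through a fold. The counterexamples are in Section \ref{sec:obstructions}, and Section \ref{sec:summary} lists what remains open. Two lemmas on the linear equation are proved in the appendices.

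\section{Setup and definitions}\label{sec:setup}

Smooth means $C^\infty$. In \eqref{eq:map}, the functions $N$, $f$ and $G$ are smooth for $z$ in an open subset of $\R^n$ and $\eps\in[0,\eps_0)$. The function $f$ has values in $\R^d$, where $d=n-k$ with $k\geq1$, and $N$ is an $n\times d$ matrix of rank $d$. We do not require $S$ to be a manifold, so transcritical and pitchfork points are included.

The \textit{non-trivial multipliers} $\mu_j(z)$ at $z\in S$ are the eigenvalues of $\mathbb I_d+\D fN(z)$. The point is \textit{unipotent} if they all equal $1$. The map is in \textit{standard form} if $z=(x,y)\in\R^d\times\R^k$ and the last $k$ rows of $N$ vanish. We use the same term for vector fields $V=\widehat Nf+\eps\widehat G$. The flow of $V$ is denoted by $\Phi^t_V$. Compositions and inverses of $\eps$-dependent maps are taken at fixed $\eps$.

\begin{assumption}\label{ass:log}
No non-trivial multiplier at a point of $S$ lies in $(-\infty,0]$.
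\end{assumption}

This holds near any unipotent point. We set
\[
\vartheta(z)=\max_j|\arg\mu_j(z)|\in[0,\pi),\qquad \psi(w)=\frac{\Log(1+w)}{w},\qquad\psi(0)=1,
\]
where $\Log$ is the principal logarithm. The matrices $\psi(\D fN)$ and $\psi(N\D f)$ are defined, smooth and invertible near $S$.

\begin{definition}
Let $\I$ be the ideal of smooth functions of $(z,\eps)$ generated by $f_1,\dots,f_d$ and $\eps$. A smooth function is \textit{flat} if each of its derivatives is $O((|f|+\eps)^m)$ for every $m$, locally uniformly. It is $O(\eps^\infty)$ if each of its derivatives is $O(\eps^m)$ for every $m$.
\end{definition}

These notions apply componentwise to vectors. The quotient of a flat function by $|f|^2+\eps^2$, extended by zero, is again flat. Hence a function is flat if and only if it belongs locally to every power $\I^m$.

For $d=1$ we write $\partial_N$ for differentiation along the vector field $N$. The definition of \cite[Def.~5.1]{JK2} then reads as follows.

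\begin{definition}\label{def:contact}
Let $d=1$. The point $0\in S$ is a \textit{regular contact point} if
\[
\partial_Nf(0)=0,\qquad\partial_N^2f(0)\ne0,\qquad\D f(0)G(0,0)\ne0.
\]
The last condition is called \textit{slow regularity}.
\end{definition}

\section{Formal embeddings along the critical set}\label{sec:formal}

We first replace the expansion about a point in \eqref{eq:JK} by an expansion about all of $S\times\{0\}$.

\begin{thm}\label{thm:formal}
Consider the map \eqref{eq:map} under Assumption \ref{ass:log}, and fix any numbers $\vartheta_3\ge\vartheta_4\ge\dots>0$ with $\vartheta_m<2\pi/m$. On a neighbourhood of $S\times\{0\}$ there is a smooth family of vector fields
\[
V(z,\eps)=\widehat N(z)f(z)+\eps\widehat G(z,\eps)
\]
with the following properties.
\begin{enumerate}
\item $\widehat N\equiv N\psi(\D fN)$ and $\widehat G\equiv\psi(N\D f)G$ modulo $\I$. In particular $\widehat N$ has rank $d$ near $S$, and $V$ has critical set $S$.
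\item $H-\Phi^1_V\in\I^2$. For every $m\ge3$ and every $z\in S$ with $\vartheta(z)\le\vartheta_m$, we have $H-\Phi^1_V\in\I^m$ near $(z,0)$.
\item If $H$ is in standard form, then so is $V$.
\end{enumerate}
In particular, $H-\Phi^1_V$ is flat if the non-trivial multipliers are positive along $S$.
\end{thm}

\begin{proof}
Write $\mathbf v=(f,\eps)$, and define
\[
V_1=\psi(N\D f)\bigl(Nf+\eps G(z,0)\bigr),\qquad B=\Log(\mathbb I_n+N\D f),
\]
\[
\mathcal A=\begin{pmatrix}\Log(\mathbb I_d+\D fN)&\D f\,\psi(N\D f)G(z,0)\\0&0\end{pmatrix}.
\]
On $S$, every eigenvalue of $B$ or $\mathcal A$ is $0$ or one of the numbers $\Log\mu_j(z)$.

Let $V\equiv V_1$ modulo $\I^2$. Then $\D V\equiv B$ modulo $\I$. Along the flow, $\mathbf v$ satisfies a linear equation whose matrix is congruent to $\mathcal A$ modulo $\I$. Hence $\mathbf v\circ\Phi^t_V$ and $\Phi_V^t-\id$ belong to $\I$, so that $h\circ\Phi^t_V\equiv h$ modulo $\I$ for every smooth $h$. Variation of constants now gives, with coefficients smooth in $t\in[0,1]$,
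\begin{equation}\label{eq:first}
\D\Phi^t_V\equiv\me^{tB}\pmod{\I},\qquad\mathbf v\circ\Phi^t_V\equiv\me^{t\mathcal A}\mathbf v\pmod{\I^2}.
\end{equation}
Since $V\circ\Phi^t_V=\D\Phi^t_V\,V$ and $\int_0^1(1+w)^t\,dt=1/\psi(w)$, we obtain
\[
\Phi^1_V-\id\equiv\int_0^1\me^{tB}\,dt\;V_1\equiv Nf+\eps G\pmod{\I^2}.
\]
Thus $H-\Phi^1_V\in\I^2$.

Next let $Y\in\I^m$ with $m\ge2$. Differentiating $\Phi_V^{1-t}\circ\Phi^t_{V+Y}$ in $t$ gives
\begin{equation}\label{eq:alekseev}
\Phi^1_{V+Y}-\Phi^1_V=\int_0^1\bigl(\D\Phi^{1-t}_V\,Y\bigr)\circ\Phi^t_{V+Y}\,dt\in\I^m.
\end{equation}
Suppose that $Y=P(z;\mathbf v)$, where $P(z;\cdot):\R^{d+1}\to\R^n$ is a homogeneous polynomial of degree $m$ which depends smoothly on $z$. By \eqref{eq:first}, the right-hand side of \eqref{eq:alekseev} is congruent modulo $\I^{m+1}$ to
\begin{equation}\label{eq:L}
(L_mP)(z;\mathbf v)=\int_0^1\me^{(1-t)B(z)}P\bigl(z;\me^{t\mathcal A(z)}\mathbf v\bigr)\,dt.
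\end{equation}
For each $z$, this is a linear operator on a finite-dimensional space. Multiplication on the left commutes with composition on the right, so its eigenvalues are the numbers $\int_0^1\me^{(1-t)\lambda+t\sigma}dt$. Here $\lambda$ is an eigenvalue of $B$, and $\sigma$ is a sum of $m$ eigenvalues of $\mathcal A$. Such a number vanishes only if $\sigma-\lambda\in2\pi i\mathbb Z\setminus\{0\}$. Therefore $L_m$ is invertible near every $z\in S$ with $(m+1)\vartheta(z)<2\pi$.

Let $S_2=S$ and $S_m=\{z\in S:\vartheta(z)\le\vartheta_m\}$ for $m\ge3$. These sets are closed and nested. Suppose that $V_{m-1}\equiv V_1$ modulo $\I^2$, and that $H-\Phi^1_{V_{m-1}}\in\I^m$ near each point of $S_m\times\{0\}$. Using a partition of unity, write this difference near $S_m\times\{0\}$ as $Q_m(z;\mathbf v)$ modulo $\I^{m+1}$, with $Q_m$ homogeneous of degree $m$. Using a cut-off function, choose a globally defined $P_m$ which equals $L_m^{-1}Q_m$ near $S_{m+1}$. Then $V_m=V_{m-1}+P_m(z;\mathbf v)$ satisfies $H-\Phi^1_{V_m}\in\I^{m+1}$ near $S_{m+1}\times\{0\}$.

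By Borel's lemma there is a smooth function $\mathcal P(z;\mathbf w)$ whose Taylor series at $\mathbf w=0$ is $\sum_{m\ge2}P_m(z;\mathbf w)$. Put $V=V_1+\mathcal P(z;\mathbf v)$. Taylor's theorem gives $V-V_m\in\I^{m+1}$ for all $m$. This yields Assertion 1 and, by \eqref{eq:alekseev}, Assertion 2.

Finally, let $H$ be in standard form. Then the last $k$ components of $V_1$ vanish at $\eps=0$. If this is true of $V_{m-1}$, then it is true of $H-\Phi^1_{V_{m-1}}$, and we may choose $Q_m$ with its last $k$ components divisible by $\eps$. The last $k$ rows of $B$ and the last row of $\mathcal A$ vanish, so $L_m$ preserves this subspace of polynomials, and hence so does $L_m^{-1}$. Applying Borel's lemma to these components after division by $\eps$ gives Assertion 3.
\end{proof}

At a unipotent point $\vartheta$ vanishes, so for each $m$ the error lies in $\I^m$ on a neighbourhood. This implies \eqref{eq:JK} for every $r$. For a map which is only $C^r$, one recovers \eqref{eq:JK} by applying the theorem to a Taylor polynomial. The relations $\sigma-\lambda\in2\pi i\mathbb Z\setminus\{0\}$ are the \textit{weak resonances} familiar from the embedding problem at a single fixed point \cite{Zhang}. For $d=1$ and $\eps=0$, Theorem \ref{thm:formal} is a smooth counterpart of Rib\'on's result \cite{Ribon}.

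\begin{remark}
The values $\widehat N(0)=N(0)$ and $\widehat G(0,0)=G(0,0)$ stated in \cite[Thm.~3.5]{JK2} need a correction in general, because the logarithm of $\mathbb I+\Lambda$ differs from $\Lambda$ when $\Lambda$ is nilpotent and $\Lambda^2\ne0$. At a regular contact point with $d=1$, Assertion 1 gives $\widehat N=N$ and $\widehat G=G-\frac12N\D fG$. The quantity $\D fG$ in Definition \ref{def:contact} is unaffected.
\end{remark}

\section{Exact embeddings for one fast variable}\label{sec:exact}

Throughout this section $d=1$, $0\in S$ and $\partial_Nf(0)=0$, so the origin is unipotent. The number $k$ of slow variables is arbitrary.

\subsection{The embedding theorem}

For $C,K>0$, define
\[
\E_C=\bigl\{z:f\ne0,\ |\partial_Nf|\le C|f|,\ \sgn(f)\,\partial_N^2f\le C|f|\bigr\},\qquad
\E_{C,K}=\E_C\cap\bigl\{|f|\ge K\eps^{2/3}\bigr\}.
\]
The set $\E_C$ is disjoint from $S$. It consists of the points at which $|f|$ has, approximately, a local maximum along $N$. For $N=\partial_x$ and the three planar model singularities, $\E_C$ is contained near the origin in the following sets:
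\[
\begin{array}{lll}
\text{fold,}&f=x^2-y:&|x|\le C'y;\\
\text{transcritical,}&f=x^2-y^2:&|x|\le C'y^2;\\
\text{pitchfork,}&f=x(y-x^2):&|y-3x^2|\le C'|x|^3.
\end{array}
\]

\begin{thm}\label{thm:exact}
For every $K>0$ there are $C,\eps_0>0$, a neighbourhood $\mathcal U$ of $0$, and a smooth family $V=\widehat Nf+\eps\widehat G$ on $\mathcal U\times[0,\eps_0)$ with the following properties. It satisfies Assertions 1 and 3 of Theorem \ref{thm:formal}, the error $H-\Phi_V^1$ is flat, and:
\begin{enumerate}
\item[(a)] Outside $\E_{C,K}$, the error agrees with a smooth function which is $O(\eps^\infty)$ and vanishes wherever $|f|\ge C\eps^{1/3}$.
\item[(b)] If $0$ is a regular contact point, then
\[
H(z,\eps)=\Phi^1_V(z,\eps)\qquad\text{for all }\eps\in[0,\eps_0)\text{ and }z\in\mathcal U\setminus\E_{C,K}.
\]
\end{enumerate}
\end{thm}

Part (a) places no condition on the drift or on the degeneracy of $f$. At $\eps=0$ it embeds the layer map exactly outside $\E_C$; for a fold in standard form this is a sectorial embedding of the kind found in \cite{IY93}. Part (b) covers both branches of $S$ and a full neighbourhood of the contact point on the scale $\eps^{2/3}$.

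\subsection{Reduction to a linear equation}

Let $X=\widehat Nf+\eps\widehat G$ be the field given by Theorem \ref{thm:formal}. The multiplier is positive near $0$, so $H-\Phi^1_X$ is flat. By a \textit{perturbation} we mean a smooth $\R^n$-valued function of $(z,\eps)$, of $t\in\T=\R/\mathbb Z$, and possibly of $s\in[0,1]$. For perturbations, the terms flat and $O(\eps^\infty)$ include derivatives in $t$ and $s$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. All statements are local near $(z,\eps)=(0,0)$.

The function $P=\Phi_X^{-1}\circ H-\id$ is flat. The maps
\[
F_t=\Phi^t_X\circ\bigl(\id+(1-\chi(3t-1))P\bigr),\qquad0\le t\le1,
\]
join the identity to $H$, and they change $|f|+\eps$ by a bounded factor. Hence $\partial_tF_t=(X+R)\circ F_t$, where $R$ is flat and vanishes for $t$ near $0$ and $1$. So $R$ is a perturbation, and $H$ is the period map of $\partial_t+X+R$. We split
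\[
R=R_0+R_1,\qquad R_0=\chi\bigl(|f|\eps^{-1/3}-1\bigr)R.
\]
Both parts are flat. The part $R_0$ is $O(\eps^\infty)$ and supported in $|f|\le2\eps^{1/3}$, while $R_1$ is supported in $|f|\ge\eps^{1/3}$.

We need two facts about the exceptional sets.
\begin{enumerate}
\item[(E1)] Replacing $N$ by $\widehat N$ in the definition of $\E_C$ only changes $C$.
\item[(E2)] Consider a map $\id+\text{flat}$, or the evolution of $X+\text{flat}$ over a time of modulus at most $1$. Such a map and its inverse send $\E_{C,2K}$ into $\E_{C',K}$ for some $C'$.
\end{enumerate}
For (E1), note that $\widehat N=\psi(\partial_Nf)N+fN'$ with $N'$ smooth. So $\partial_{\widehat N}f=\log(1+\partial_Nf)+f\,\D fN'$. The conditions $\partial_Nf=O(f)$ and $\partial_{\widehat N}f=O(f)$ are therefore equivalent, and where they hold, $\partial_{\widehat N}^2f=\partial_N^2f+O(f)$. For (E2), note that along the flow $\dot f=f\,\partial_{\widehat N}f+O(f^2+\eps)$, with $\partial_{\widehat N}f$ small. If $|f|\ge2K\eps^{2/3}$, then either kind of map changes $f$ by a factor in $[\frac12,2]$, and changes $z$, $\partial_Nf$ and $\partial_N^2f$ by $O(f)$.

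\begin{lemma}\label{lem:path}
Let $R'$ and $R''$ be flat perturbations independent of $s$, and let $H_s$ be the period map of $W_s=\partial_t+X+R'+sR''$. Suppose that a flat perturbation $Y$ satisfies
\begin{equation}\label{eq:hom}
[W_s,Y]=R''
\end{equation}
outside $\E_{C,4K}$. Then there is a map $\Psi=\id+\text{flat}$ such that $H_1\circ\Psi=\Psi\circ H_0$ outside some $\E_{C',K}$.
\end{lemma}

\begin{proof}
Define $\Psi_s$ by $\partial_s\Psi_s=Y\circ\Psi_s$ and $\Psi_0=\id$. These maps preserve $t$, and they differ from the identity by flat functions, by Gronwall's inequality. We have
\[
\partial_s(\Psi_s^*W_s)=\Psi_s^*\bigl(R''-[W_s,Y]\bigr).
\]
By (E2), it follows that $\Psi_1^*W_1=W_0$ outside some $\E_{C'',2K}$. By (E2) again, a trajectory of $W_0$ which starts outside a suitable $\E_{C',K}$ avoids $\E_{C'',2K}$ for $0\le t\le1$. So $\Psi_1$ maps it to a trajectory of $W_1$, and we may take $\Psi=\Psi_1|_{t=0}$.
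\end{proof}

The next two lemmas solve \eqref{eq:hom}. They are proved in Appendices \ref{app:outer} and \ref{app:fold}.

\begin{lemma}\label{lem:outer}
Let $W_s=\partial_t+X+R_0+sR_1$. For every $K$ there is a flat perturbation $Y$ with $[W_s,Y]=R_1$ outside some $\E_{C,K}$. If $H$ is in standard form, then the $y$-component of $Y$ vanishes at $\eps=0$.
\end{lemma}

\begin{lemma}\label{lem:fold}
Let $0$ be a regular contact point, and let $W_s=\partial_t+X+sR_0$. For every $K$ there is a perturbation $Y=O(\eps^\infty)$ with $[W_s,Y]=R_0$ outside some $\E_{C,K}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\widetilde H$ be the period map of $\partial_t+X+R_0$. The difference $\widetilde H-\Phi^1_X$ is $O(\eps^\infty)$, and it vanishes where $|f|\ge4\eps^{1/3}$. Lemmas \ref{lem:path} and \ref{lem:outer} give a map $\Psi=\id+\text{flat}$ with $H\circ\Psi=\Psi\circ\widetilde H$ outside some $\E_{C,4K}$. By (E2), the field $V=\Psi_*X$ satisfies (a).

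At a regular contact point, Lemmas \ref{lem:path} and \ref{lem:fold} also give a map $\Psi'=\id+\text{flat}$ with $\widetilde H\circ\Psi'=\Psi'\circ\Phi^1_X$ outside some $\E_{C,4K}$. By (E2), the field $V=(\Psi\circ\Psi')_*X$ satisfies (b), and hence also (a).

In both cases $V-X$ is flat. So $V$ has the required form, it satisfies Assertion 1 of Theorem \ref{thm:formal}, and $H-\Phi^1_V$ is flat. If $H$ is in standard form, then $\Psi(\cdot,0)$ preserves $y$ and $\Psi'(\cdot,0)=\id$, so $V$ is in standard form.
\end{proof}

\subsection{Dynamics near a regular fold}

Consider a smooth planar map
\begin{equation}\label{eq:planar}
H(x,y,\eps)=\bigl(x+\tilde f(x,y,\eps),\ y+\eps\tilde g(x,y,\eps)\bigr)
\end{equation}
for which, at $(0,0,0)$,
\[
\tilde f=\tilde f_x=0,\qquad\alpha:=\tfrac12\tilde f_{xx}>0,\qquad\beta:=-\tilde f_y>0,\qquad\gamma:=-\tilde g>0.
\]
Let $-\Omega_0\approx-2.338$ be the largest zero of the Airy function $\mathrm{Ai}$.

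\begin{corollary}\label{cor:fold}
Let $V$ be given by Theorem \ref{thm:exact}(b). Fix a small $\rho>0$, and a point $z_a\ne0$ on the attracting branch of $S$ close to the origin. There are a neighbourhood $\mathcal B$ of $z_a$ and a constant $c>0$ such that the following hold for all $z\in\mathcal B$ and small $\eps>0$.
\begin{enumerate}
\item $H^j(z)=\Phi_V^j(z)$, up to and including the first iterate $(x_*,y_*)$ with $x_*\ge\rho$.
\item This iterate is $O(\me^{-c/\eps})$-close to the $V$-trajectory of $z_a$, which is a locally invariant curve of $H$.
\item $y_*=-\Omega_0\bigl(\gamma^2/(\alpha\beta)\bigr)^{1/3}\eps^{2/3}+O(\eps\log(1/\eps))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $V$ is in standard form, with
\[
\dot x=\alpha x^2-\beta y+O(\eps,xy,y^2,x^3),\qquad\dot y=\eps\bigl(-\gamma+O(x,y,\eps)\bigr).
\]
The exceptional set lies in some wedge $\{|x|\le C'y,\ y\ge c'\eps^{2/3}\}$. On the ray $x=-2C'y$, $y\ge c'\eps^{2/3}$, we have $\dot x+2C'\dot y\le-\beta y/2+O(\eps)<0$. Trajectories from $\mathcal B$ start to the left of this ray, and $y$ decreases along them. They therefore never meet the exceptional set, which proves Assertion 1 and the invariance in Assertion 2.

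The substitution $(x,y,\eps)\mapsto(\alpha x,\alpha\beta y,\alpha\beta\gamma\eps)$ makes $\alpha=\beta=\gamma=1$. For such an ODE, trajectories starting near a point of the attracting branch cross a fixed section $x=\text{const}>0$ within $O(\me^{-c/\eps})$ of one another \cite[Thm.~2.1]{KS}. They do so at height $-\Omega_0\eps^{2/3}+O(\eps\log(1/\eps))$ \cite{GKS,MR}. The point $(x_*,y_*)$ is reached at most one time unit after the crossing. During that time $y$ changes by $O(\eps)$, and distances grow by a bounded factor.
\end{proof}

The corresponding estimate in \cite[Cor.~4.10]{JK2} has an additional error $o(\rho^r)$, which does not tend to zero with $\eps$. Corollary \ref{cor:fold} removes this term, identifies the constant, and applies to an open set of orbits.

\section{Obstructions to embedding}\label{sec:obstructions}

We now show that three restrictions in Theorems \ref{thm:formal} and \ref{thm:exact} are necessary. Call a family of vector fields \textit{admissible} if it is $C^1$ in $(z,\eps)$ near $(0,0)$ and vanishes on $S\times\{0\}$.

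\subsection{Resonances}

\begin{proposition}\label{prop:resonance}
There is a map \eqref{eq:map} with $d=2$, a unipotent point at $0$, and points $p_q\to0$ in $S$ with $\vartheta(p_q)=2\pi/q$, which has the following property. If $V$ is smooth and admissible, then for all large $q$ the error $H-\Phi^1_V$ does not belong to $\I^q$ near $(p_q,0)$.
\end{proposition}

Thus the bound $\vartheta_m<2\pi/m$ is sharp, and for $d\ge2$ the error cannot in general be made flat near a unipotent point.

\begin{proof}
On $\mathbb C\times\mathbb C\times\R$, let $X$ be the field $\dot\zeta=iy\zeta$, $\dot\eta=\zeta$, $\dot y=\eps$. Put
\[
H=\Phi^1_X+\Bigl(\sum_{q\ge3}c_q(y)\bar\zeta^{\,q-1},0,0\Bigr),\qquad p_q=(0,0,2\pi/q).
\]
Here the $c_q$ are bump functions with disjoint supports and $c_q(2\pi/q)\ne0$, so small that the sum is smooth. Then $f=\zeta$, and the non-trivial multipliers are $\me^{\pm iy}$.

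Suppose that the error lies in $\I^q$ near $(p_q,0)$ for infinitely many $q$, and set $\eps=0$. By continuity, $\me^{\D V(0)}=\D H(0)$, which is unipotent and not the identity. The kernel of $\D V(0)$ has codimension at most $2$. If $\D V(0)$ had eigenvalues $\pm2\pi il\ne0$, it would therefore be diagonalisable, and its exponential would be the identity. So it is nilpotent. For large $q$ in our sequence it follows that $\D V(p_q)=\Log\D H(p_q)=\D X(p_q)=:B$.

Let $P$ be the first non-zero homogeneous term of $V-X$ at $p_q$, of degree $j\ge2$. By \eqref{eq:alekseev}, the terms of $\Phi^1_V-\Phi^1_X$ of degree less than $j$ vanish, and the term of degree $j$ is $\int_0^1\me^{(1-t)B}P(\me^{tB}\,\cdot)\,dt$. The matrix $B$ is diagonalisable with eigenvalues $0$ and $\pm2\pi i/q$, and $\zeta,\bar\zeta$ are among its eigencoordinates. As in the discussion of \eqref{eq:L}, this operator on $P$ is injective for $j\le q-2$. Since $H-\Phi^1_X=O(|z-p_q|^{q-1})$, it follows that $j\ge q-1$. In degree $q-1$, the operator multiplies the coefficient of $\bar\zeta^{\,q-1}$ in the $\zeta$-component by $\me^{2\pi i/q}\int_0^1\me^{-2\pi it}dt=0$. The corresponding coefficient of $H-\Phi^1_X$ is not zero, which is a contradiction.
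\end{proof}

\subsection{The wedge}

The obstruction in \cite{IY93} lies in the layer map. The next example shows that a further obstruction is invisible to every order in $\eps$.

\begin{proposition}\label{prop:wedge}
Let $X$ be the field $\dot x=x^2-y$, $\dot y=-\eps$. There is a smooth map \eqref{eq:planar} with $H-\Phi^1_X=O(\eps^\infty)$ which is not the time-1 map of any admissible family on a neighbourhood of $(z,\eps)=(0,0)$.
\end{proposition}

\begin{proof}
Choose a smooth function $b$ with compact support in $(-\frac14,\frac14)$, with $b(0)=0$ and $b'(0)=1$. Put $h=\me^{-1/\sqrt\eps-1/y}\,b(x/y)$ for $y>0$, and $h=0$ for $y\le0$. Let $H(x,y,\eps)=\Phi^1_X(x,y+h,\eps)$. Suppose that $H=\Phi^1_V$ with $V$ admissible. Then $V\circ H=\D H\,V$, and the $y$-component of this identity is
\begin{equation}\label{eq:Vy}
V^y\circ H=V^y+\D h\,V.
\end{equation}

Fix a small $y_0>0$, and let $z=(0,y_0)$, $z'=(y_0/4,y_0)$ and $l=\lfloor y_0/(2\eps)\rfloor$. We have $h(z)=0$. Near these points, one step changes $x$ by approximately $-y_0$. Hence, apart from $z$ itself, the iterates $H^j(z)$ and $H^j(z')$ with $|j|\le l$ lie outside the support of $h$, and they lie on trajectories of $X$. The two trajectories have the same $y$-coordinate. Both approach the attracting branch in forward time and the repelling branch in backward time. So $|H^{\pm l}(z)-H^{\pm l}(z')|=O(\me^{-c/\eps})$ for some $c>0$.

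Summing \eqref{eq:Vy} along both orbits and subtracting gives
\[
y_0^{-1}\me^{-1/\sqrt\eps-1/y_0}\,V^x(z,\eps)=O(\me^{-c/\eps}).
\]
Thus $V^x(z,0)=0$. At $\eps=0$, \eqref{eq:Vy} shows that $V^y$ is constant along the orbit of $z$, which converges to $S$. So $V^y(z,0)=0$ as well, and $z$ is a fixed point of $H(\cdot,0)$. This is false.
\end{proof}

\subsection{Canard points}

Finally, slow regularity cannot be omitted from Theorem \ref{thm:exact}(b).

\begin{proposition}\label{prop:canard}
Let $X$ be the field $\dot x=x^2-y$, $\dot y=\eps x$. There is a smooth map \eqref{eq:planar} with $H-\Phi^1_X=O(\eps^\infty)$ such that no admissible family satisfies $H=\Phi^1_V$ on the set $\{|x^2-y|<\eps^{2/3}\}$ near $(z,\eps)=(0,0)$.
\end{proposition}

\begin{proof}
Choose a smooth $b\ge0$ with compact support in $(0,\frac12)$ and $b(\frac14)=1$. Put $h=\me^{-1/\sqrt\eps}b(x/\eps)$ and $H(x,y,\eps)=\Phi^1_X(x,y+h,\eps)$. The field $X$ has the first integral
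\[
\iota=(y-x^2+\eps/2)\,\me^{-2y/\eps},
\]
and $\dot x=\eps/2$ on the canard $\{\iota=0\}$. So the points $w_j$ of the canard with $x=j\eps/2$ form an orbit of $H$.

Suppose that $V$ exists. Fix a small $\rho>0$, and let $|j|\le l=\lfloor\rho/\eps\rfloor$. Then $\Phi^j_V(w_0)=w_j$. Since $V(w_j)=O(\eps)$, we have $\Phi_V^{\tau+j}(w_0)=w_j+O(\eps)$ for $\tau\in[0,1]$. Choose $\tau$ so that $\Phi_V^\tau(w_0)$ has $x=\eps/4$. The points $z_j=\Phi_V^{\tau+j}(w_0)$ then form an orbit of $H$, and $\iota(z_{\pm l})=O(\me^{-c/\eps})$.

Along this orbit, $\iota$ changes only at points with $0<x<\eps/2$. There are boundedly many of these, and $y=O(\eps)$ at each. Each change is therefore $O(\me^{-1/\sqrt\eps})$, and so $\iota(z_j)=O(\me^{-1/\sqrt\eps})$ for all $j$. It follows that $\partial_y\iota\ge c>0$ within distance $\me^{-1/\sqrt\eps}$ of these points. All the changes are thus non-negative, and the one at $z_0$ is at least $c\,\me^{-1/\sqrt\eps}$. This contradicts $\iota(z_{\pm l})=O(\me^{-c/\eps})$.
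\end{proof}

\section{Summary and Outlook}\label{sec:summary}

Theorem \ref{thm:formal} extends the formal embedding of \cite{JK2} from a point to the whole critical set, with the optimal order of vanishing. For one fast variable, Theorem \ref{thm:exact} reduces the error to $O(\eps^\infty)$ outside an explicit set, and removes it altogether there at a regular contact point. Section \ref{sec:obstructions} shows that the latter statement becomes false if one drops the exceptional set or slow regularity, and that with several fast variables even a flat error may be unattainable.

Two questions are not settled here. At transcritical and pitchfork points without canards, we obtain only the $O(\eps^\infty)$ statement, and we have not determined on which set an exact embedding exists. Also, we have not tracked the loss of derivatives in the proof of Theorem \ref{thm:exact}. It therefore does not apply as it stands to the finitely smooth center manifolds of \cite[Sec.~5]{JK2}, although Theorem \ref{thm:formal} applies in that setting without any reduction, whenever Assumption \ref{ass:log} holds.

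\appendix

\section{Proof of Lemma \ref{lem:outer}}\label{app:outer}

We use the following conventions in both appendices. We write $W=W_s$ and $p=(z,t)$. The flow of $W$ is $\phi^\tau$, and a dot denotes differentiation along it. Along the trajectory of $p$, let $U(\tau,\sigma)$ be the solution operator of the variational equation in $z$, from time $\sigma$ to time $\tau$. Then
\[
[W,Y]=\dot Y-\D_zW\,Y.
\]
Bounds on derivatives refer to all variables, including $\eps$ and $s$. The positive constants $c$ and $C$ do not depend on these variables. It suffices to construct $Y$ for $\eps>0$, since a function whose derivatives are all bounded extends smoothly to $\eps=0$.

\begin{lemma}\label{lem:tame}
Suppose that all derivatives of $W$ are bounded, and let $\Lambda\ge1$. If $T\le\Lambda$ and $\|U(\tau,\sigma)\|\le\Lambda$ for $0\le\sigma\le\tau\le T$, then every derivative of $\phi^\tau$ at $p$, with $\tau\le T$, is bounded by $C\Lambda^j$. Here $C$ and $j$ depend only on $W$ and on the order of the derivative.
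\end{lemma}

\begin{proof}
Each derivative of the $z$-component solves the variational equation with a forcing term. This term is a polynomial, with bounded coefficients, in derivatives of lower order. Use variation of constants and induction.
\end{proof}

\paragraph{Step 1: Coordinates.} Choose coordinates $(x,y)\in\R\times\R^k$ in which $\widehat N=\partial_x$. If $H$ is in standard form, this can be done without changing $y$. Compose $f$ and $\widehat G$ with a smooth map from $\R^n$ into a small ball, which has bounded derivatives and is the identity on a smaller ball $\mathcal B$ about $0$. Multiply $R_0$ and $R_1$ by a cut-off function supported in $\mathcal B$ and equal to $1$ near $0$. Now $W$ is defined globally, it has bounded derivatives, and $|f|$ is everywhere small.

On $\Omega=\{|f|>\eps^{1/2}\}$ we have
\begin{equation}\label{eq:outer}
\dot x=f+O(f^2),\quad\dot y=O(f^2),\quad\dot f=ff_x+O(f^2),\quad
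\D_zW=\begin{pmatrix}f_x&f_y\\0&0\end{pmatrix}+O(f^2).
\end{equation}
If the balls are small enough, then $\dot x/f\in[\frac12,2]$. Put $\kappa=f_x/|f|$. By \eqref{eq:outer},
\begin{equation}\label{eq:kappa}
\dot\kappa=\sgn(f)f_{xx}+O(f)\qquad\text{where }|\kappa|\le4.
\end{equation}

Split $R_1$ into $R_a=\chi(\kappa)R_1$ and $R_1-R_a$. Both are flat, and they are supported in $\kappa\le1$ and $\kappa\ge0$ respectively. Replacing $(W,x,t)$ by $(-W,-x,-t)$ preserves \eqref{eq:outer} and changes the sign of $\kappa$. It therefore suffices to solve $[W,Y]=R_a$ for a flat $R_a$ supported in $\{\kappa\le1,\ |f|\ge\eps^{1/3}\}$.

\paragraph{Step 2: The solution formula.} Let $\chi_0:\R\to[0,1]$ be smooth, supported in $[1,4]$, and equal to $1$ on $[2,3]$. On $\Omega$, define
\[
\gamma=\chi_0(\kappa)\,(|f|-\dot\kappa)\,\chi(\dot\kappa/|f|)\ge0.
\]
Its derivatives are bounded by powers of $1/|f|$, and $\gamma\ge-\dot\kappa$ where $2\le\kappa\le3$. On its support we have $|\kappa|\le4$ and $\dot\kappa\le|f|$. By \eqref{eq:kappa} and (E1), the support lies in some $\E_C$ near the origin.

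For $p\in\mathcal B\times\T$, set $Y(p)=-\int_0^\infty J(p,\tau)\,d\tau$, where
\[
J(p,\tau)=\chi\Bigl(2\int_0^\tau\gamma(\phi^\sigma p)\,d\sigma\Bigr)\,U(\tau,0)^{-1}R_a(\phi^\tau p)
\]
if the segment $\{\phi^\sigma p:0\le\sigma\le\tau\}$ lies in $\Omega$, and $J=0$ otherwise.

\paragraph{Step 3: Estimates.} Suppose that $J(p,\tau)\ne0$, and put $\omega=|f(\phi^\tau p)|\ge\eps^{1/3}$. The segment ends in $\kappa\le1$, and $\int\gamma<\frac12$ along it. A passage from $\kappa=3$ to $\kappa=2$ would contribute at least $1$ to this integral. Hence $\kappa\le3$, that is $f_x\le3|f|$, on the whole segment.

Since $x$ is monotone on the segment and both ends lie in $\mathcal B$, we have $\int_0^\tau|f|\,d\sigma\le C$. By \eqref{eq:outer}, $\frac{d}{d\sigma}\log|f|\le C|f|$. Therefore
\begin{equation}\label{eq:omega}
|f|\ge c\,\omega\ \text{ on the segment},\qquad\tau\le C/\omega.
\end{equation}
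In particular, the segment stays in $|f|>2\eps^{1/2}$, away from the boundary of $\Omega$. So $J$ is smooth, with bounded support in $\tau$ for each $\eps>0$.

For a solution $(\delta x,\delta y)$ of the variational equation, $L=|f||\delta x|+|\delta y|$ satisfies $\dot L\le C|f|L$. Hence $\|U(\sigma',\sigma)\|\le C/\omega$ for $0\le\sigma\le\sigma'\le\tau$. Moreover,
\[
\det U(\tau,0)=\exp\int_0^\tau\bigl(f_x+O(f^2)\bigr)\,d\sigma\ge\frac{c\,\omega}{|f(p)|}\ge c\,\omega.
\]
By Lemma \ref{lem:tame}, all derivatives of the first two factors of $J$, and of $\phi^\tau$, are bounded by powers of $1/\omega$. Since $R_a$ is flat and $\eps\le\omega^3$, each derivative of $J$ is $O(\omega^{m+2})$ for every $m$. By \eqref{eq:omega} it is $O(|f(p)|^m(1+\tau)^{-2})$. So $Y$ is flat.

\paragraph{Step 4: The equation.} If $p\in\Omega$ is not in the support of $\gamma$, then for small $\sigma\geq0$,
\[
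U(\sigma,0)^{-1}Y(\phi^\sigma p)=-\int_\sigma^\infty J(p,\tau)\,d\tau.
\]
Differentiating at $\sigma=0$ gives $[W,Y]=R_a$ at $p$. Where $|f|<c\,\eps^{1/3}$, both $Y$ and $R_a$ vanish, by \eqref{eq:omega}. The equation therefore holds outside $\E_C\cap\{|f|\ge c\,\eps^{1/3}\}$, which is contained in $\E_{C,K}$ for small $\eps$.

If $H$ is in standard form, then at $\eps=0$ the fields $W$ and $R_a$ have no $y$-component. The same is then true of $J$, and of $Y$ by dominated convergence. \qed

\section{Proof of Lemma \ref{lem:fold}}\label{app:fold}

Call a function \textit{moderate} if each of its derivatives is bounded by a power of $1/\eps$. The product of a moderate function with an $O(\eps^\infty)$ function is $O(\eps^\infty)$. So is the composition of an $O(\eps^\infty)$ function with a moderate map, and its integral over a time interval of length $O(1/\eps)$.

\paragraph{Step 1: Coordinates.} Start from coordinates in which $\widehat N=\partial_x$. At the origin we have $f_x=0$, $f_{xx}\ne0$ and $\D f\widehat G=\D fG\ne0$. After relabelling, $S$ is therefore a graph $y_1=\varphi(x,y')$, where $y'=(y_2,\dots,y_k)$ and $\varphi_x(0)=0\ne\varphi_{xx}(0)$. Apply the Morse lemma in $x$ with parameter $y'$, translate $y_1$ by a function of $y'$, and change signs if necessary. Then $f$ is a non-vanishing multiple of $x^2-y_1$, and
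\begin{equation}\label{eq:W}
W=\partial_t+\bigl(a(x,y)(x^2-y_1)+\eps b\bigr)\partial_x+\eps g\cdot\partial_y.
\end{equation}
Here $sR_0$ has been absorbed into the smooth functions $b$ and $g$. At $(z,\eps)=(0,0)$ we have $a>0$ and $g_1\ne0$. Replacing $(W,x,t)$ by $(-W,-x,-t)$ preserves the form \eqref{eq:W} and changes the sign of $g_1$. We call this operation \textit{reversal}.

Near the origin, the set $\{|x|\le y_1,\ y_1>0\}$ lies in some $\E_C$, and $|f|\ge cy_1$ on it. It therefore suffices, for every large $K$, to solve $[W,Y]=R_0$ outside
\begin{equation}\label{eq:wedge}
\{|x|\le y_1,\ y_1\ge3K\eps^{2/3}\}.
\end{equation}

Compose the coefficients and $R_0$, in the variable $y'$, with a smooth map from $\T^{k-1}$ into a small ball which is the identity near $0$. We may then let $y'$ range over $\T^{k-1}$, and assume that $a\ge c$ and $|g_1|\ge c$ for $|x|\le2\rho$ and $|y_1|\le\rho^2$. We choose $\rho$ small, then a constant $\Lambda$ large, then $K$ large, and finally $\eps_0$ small. The variational equation has the form
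\begin{equation}\label{eq:var}
\delta\dot x=\lambda\,\delta x+O(|\delta y|),\qquad\delta\dot y=O\bigl(\eps(|\delta x|+|\delta y|)\bigr),
\end{equation}
where $\lambda=2a(0,y)x+O(x^2+|y_1|+\eps)$ is the $x$-derivative of the $x$-component of $W$.

In Steps 2--4 we work, for either sign of $g_1$, in the region
\[
\mathcal D=\{K\eps^{2/3}\le y_1\le\rho^2,\ -2\rho\le x\le y_1\}.
\]
Put $r=\sqrt{y_1}$ and $\nu=\eps/r$, so that $\nu\le K^{-3/2}r^2$ and $|\dot r|\le C\nu$. The field points into $\mathcal D$ along $x=-2\rho$ and $x=y_1$. Since $|\dot y_1|\ge c\eps$, trajectories leave $\mathcal D$ through one end of the $y_1$-interval after a time $O(1/\eps)$, and
\begin{equation}\label{eq:nu}
\int\nu\,d\tau\le C.
\end{equation}

\paragraph{Step 2: A slow manifold.} The strip $-\frac32r\le x\le-\frac12r$ is forward invariant in $\mathcal D$. Indeed, on its sides $\dot x$ points inwards and has modulus at least $cr^2$, while the sides move with speed $O(\nu)$. In the strip, $\lambda\le-cr$. The cone $r|\delta x|\le\Lambda|\delta y|$ is also forward invariant there, because on its boundary \eqref{eq:var} gives
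\[
\frac{d}{d\tau}\log\frac{r|\delta x|}{|\delta y|}\le-cr+\frac{Cr}{\Lambda}+\frac{C\nu}{r}+C\Lambda\nu<0.
\]

Let $M_0\cong\T^k$ be the set, parametrised by $(y',t)$, on which $x=-r$ and $y_1$ equals the end of its interval through which trajectories enter. Let $M$ be the union of the forward trajectories of $M_0$ in $\mathcal D$. The tangent vectors of $M$ with $\delta t=0$ form a $k$-dimensional bundle, which is invariant under \eqref{eq:var}. On $M_0$ it is spanned by the $\partial_{y_j}$ with $j\ge2$ and by $W-\partial_t=\eps(b\,\partial_x+g\cdot\partial_y)$. So it lies in the cone on $M_0$, and hence on all of $M$.

The projection of $M$ to the $(y,t)$-space is therefore a local diffeomorphism. On each level of $y_1$ it induces a local diffeomorphism of $\T^k$ which is homotopic to the identity, and hence is a diffeomorphism. Thus $M$ is a smooth graph $x=\xi(y,t,\eps,s)$, with
\[
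-\tfrac32r\le\xi\le-\tfrac12r,\qquad|\partial_y\xi|\le\Lambda/r.
\]

\paragraph{Step 3: Bounds on the flow.} Put $u=x-\xi$. Since $M$ is invariant, $\dot u=\ell u$, where
\[
\ell=\int_0^1\bigl(\lambda-\eps\,\partial_y\xi\cdot g_x\bigr)(\xi+\sigma u,y,t)\,d\sigma=a(0,y)(x+\xi)+O(x^2+r^2).
\]
Using $x\le r^2$ and $\xi\le-r/2$, we obtain on all of $\mathcal D$ the bounds
\begin{equation}\label{eq:ell}
\ell\le-c(|x|+r),\qquad|\ell-\lambda|+|\ell-\operatorname{div}W|\le C(|u|+\nu).
\end{equation}
The first gives $\frac{d}{d\tau}|u|\le-c|u|^2$, so $|u|\le C/(1+\tau)$. Together with \eqref{eq:nu}, this shows that along any trajectory in $\mathcal D$,
\begin{equation}\label{eq:log}
\int(|u|+\nu)\,d\tau\le C\log(1/\eps).
\end{equation}

Let $L=|\delta y|+A\nu|\delta x|$, with $A$ a large constant. We have $|\dot\nu|/\nu\le CK^{-3/2}r$, so \eqref{eq:var} and \eqref{eq:ell} give
\[
\dot L\le C\eps(|\delta x|+|\delta y|)+A\nu\Bigl[\bigl(-\tfrac c2r+C(|u|+\nu)\bigr)|\delta x|+C|\delta y|\Bigr].
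\]
Since $\nu r=\eps$, the negative term absorbs $C\eps|\delta x|$ when $A$ is large. Hence $\dot L\le C(|u|+\nu)L$. By \eqref{eq:log}, $\|U(\tau,\sigma)\|$ is bounded by a power of $1/\eps$ for $\sigma\le\tau$. By Lemma \ref{lem:tame}, the forward flow in $\mathcal D$ is moderate.

Consider the moderate map which sends $(q,\tau)$, with $q\in M_0$, to the $(y,t)$-coordinates of $\phi^\tau q$. Its Jacobian determinant is $\pm\eps g_1$ at $\tau=0$. The logarithmic derivative of this determinant is the divergence of $\partial_t+\eps g(\xi,y,t)\cdot\partial_y$, which is $O(\nu)$. By \eqref{eq:nu}, the determinant has modulus at least $c\eps$ throughout. The inverse map is therefore moderate, and so are $\xi$, $u$ and $\ell$.

\paragraph{Step 4: Solving the equation in $\mathcal D$.} Define $Y_1$ on $M$ by
\[
Y_1(\phi^\tau q)=\int_0^\tau U(\tau,\sigma)R_0(\phi^\sigma q)\,d\sigma,\qquad q\in M_0,
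\]
and extend it to $\mathcal D$ independently of $x$. By Step 3, $Y_1=O(\eps^\infty)$. Since $W$ is tangent to $M$, we have $[W,Y_1]=R_0$ on $M$. Hadamard's lemma in $x$ gives $R_0-[W,Y_1]=uZ$, with $Z=O(\eps^\infty)$.

Multiply $Z$ by a moderate function of $y_1$ which vanishes near the ends of the $y_1$-interval and equals $1$ on $[2K\eps^{2/3},\rho^2/2]$. Then put
\[
Y_2(p)=-\int_0^{T}U(\tau,0)^{-1}(uZ)(\phi^\tau p)\,d\tau,
\]
where $T$ is the exit time from $\mathcal D$. The integrand vanishes near $\tau=T$, so $Y_2$ is smooth and $[W,Y_2]=uZ$.

The matrix $U^{-1}$ may be exponentially large, but the factor $u$ compensates for this. Indeed, $u(\phi^\tau p)=u(p)\exp\int_0^\tau\ell$ and $\det U(\tau,0)=\exp\int_0^\tau\operatorname{div}W$, so
\[
Y_2(p)=-u(p)\int_0^T\exp\Bigl(\int_0^\tau(\ell-\operatorname{div}W)(\phi^\sigma p)\,d\sigma\Bigr)\operatorname{adj}U(\tau,0)\;Z(\phi^\tau p)\,d\tau,
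\]
where $\operatorname{adj}$ denotes the adjugate matrix. The exponent is moderate, and it is $O(\log(1/\eps))$ by \eqref{eq:ell} and \eqref{eq:log}. So the exponential is moderate, as is $\operatorname{adj}U$. Hence $Y_2=O(\eps^\infty)$.

Thus $Y^-=Y_1+Y_2$ is $O(\eps^\infty)$, and it solves $[W,Y^-]=R_0$ for $2K\eps^{2/3}\le y_1\le\rho^2/2$ and $-2\rho\le x\le y_1$. By reversal, there is a corresponding solution $Y^+$ for $-y_1\le x\le2\rho$.

\paragraph{Step 5: Gluing.} By reversal we may now assume that $g_1<0$. Put $\bar y=y_1/(K\eps^{2/3})$ and
\[
Y'=\bigl(1-\chi(\bar y-2)\bigr)\Bigl(\chi(x/y_1)Y^-+\bigl(1-\chi(x/y_1)\bigr)Y^+\Bigr),
\]
extended by zero to $\bar y\le2$. This is $O(\eps^\infty)$, and it solves the equation where $\bar y\ge3$, $y_1\le\rho^2/2$ and $|x|>y_1$. Let
\[
R_*=\chi(\bar y-3)\,\chi(2|x|/\rho-1)\,\bigl(R_0-[W,Y']\bigr)=O(\eps^\infty).
\]
It remains to solve $[W,Y'']=R_*$. Then $Y=Y'+Y''$ satisfies $[W,Y]=R_0$ near the origin outside \eqref{eq:wedge}.

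We work in $\mathcal D_0=\{|x|\le2\rho,\ -\rho^2\le y_1\le5K\eps^{2/3}\}$. Let $\mathcal Q$ be the part of $\mathcal D_0$ where $|x|\le3\sqrt K\eps^{1/3}$ and $y_1\ge-\eps^{2/3}$. Outside $\mathcal Q$ we have
\[
\dot x\ge c\,(x^2+|y_1|+\eps^{2/3}).
\]
The sides of $\mathcal Q$ are crossed only to the right, and $y_1$ decreases, so a trajectory meets $\mathcal Q$ in at most one time interval. This interval has length $O(\eps^{-1/3})$, and $\lambda=O(\eps^{1/3})$ on it. On the remaining intervals we use $x$ as the variable of integration. It follows that a trajectory spends a time $O(\eps^{-1/3})$ in $\mathcal D_0$, and that
\[
\int|\lambda|\,d\tau\le C+C\int_{-2\rho}^{2\rho}\frac{|x|\,dx}{x^2+\eps^{2/3}}\le C\log(1/\eps).
\]
By \eqref{eq:var}, $L=\eps^{1/2}|\delta x|+|\delta y|$ satisfies $|\dot L|\le(|\lambda|+C\eps^{1/2})L$. Lemma \ref{lem:tame} then shows that the flow in $\mathcal D_0$ is moderate in both directions of time.

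Backward trajectories leave $\mathcal D_0$ at some time $-T$ through $x=-2\rho$ or $\bar y=5$, and $R_*$ vanishes near both faces. So
\[
Y''(p)=\int_{-T}^0U(0,\tau)R_*(\phi^\tau p)\,d\tau
\]
is smooth and $O(\eps^\infty)$, and it solves $[W,Y'']=R_*$. It vanishes for $\bar y\ge4$, because $y_1$ increases in backward time, and so it extends by zero above $\mathcal D_0$. This completes the proof. \qed

\end{document}
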